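\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}

\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\Cc{{\mathcal C}}
\def\Dc{{\mathcal D}}
\def\Ec{{\mathcal E}}
\def\Kc{{\mathcal K}}
\def\Pc{{\mathcal P}}
\def\Wc{{\mathcal W}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{keywords}{Keywords}
\newtheorem*{msc}{MSC 2020}
\numberwithin{equation}{section}

\begin{document}

\title{Regularity of the spectral measure of uniform planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the adjacency spectrum of uniform random triangulations of the sphere, both loopless and simple. We prove that the expected spectral measure of the uniform infinite planar triangulation has a non-trivial continuous part, and that its atoms are located exactly at the totally real algebraic integers. This answers, for this graph, a question of Bordenave, Sen and Vir\'ag. In addition, we show that the number of distinct eigenvalues of a uniform triangulation with $n$ vertices is of order $n$.

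The proof rests on a family of separating triangles whose interiors can be resampled independently of the rest of the graph. We observe the eigenvectors from a set of such triangles, and halve the set repeatedly until one triangle remains. An algebraic anti-concentration bound and a count of nodal domains show that each halving hides only a summable fraction of the observed spectrum.

\begin{keywords}
Uniform infinite planar triangulation, density of states, eigenvalue multiplicities, nodal domains.
\end{keywords}
\begin{msc}
05C80, 05C50, 60B20, 47B80.
\end{msc}
\end{abstract}

\section{Introduction}

The expected spectral measure, or density of states, of an infinite random graph describes the eigenvalue distribution of the large finite graphs that approximate it. In the presence of disorder it typically has a dense set of atoms, caused by eigenvectors that live on small subgraphs (see \citet{chayes86} for the case of percolation). It is much harder to decide whether the atoms carry all the mass. \citet{bsv17} showed that they do not for supercritical percolation on $\mathbb Z^2$, for supercritical Erd\H os--R\'enyi graphs, and for unimodular trees with at least two ends. They went on to ask what can be said about the regularity of the spectral measure of other planar graphs, and named the uniform infinite planar triangulation (UIPT) of \citet{angsch03}.

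We show here that the expected spectral measure of the UIPT has both a continuous and an atomic part, and we determine the set of atoms. The continuous part is obtained from a stronger statement about finite triangulations, namely that they have linearly many distinct eigenvalues.

A large triangulation contains many copies of any given small triangulation, each enclosed by a cycle of length three. Given the outside of these cycles, their insides are independent. This is the only randomness that we use in the spectral part of the argument. It is discrete, so the spectral averaging of \citet{wegner81} is not available, and we replace it by an algebraic argument carried out over many scales. We begin with the definitions and some background.

\paragraph{Description of model}

A \emph{triangulation} is a map on the sphere all of whose faces are triangles. It is rooted by marking an oriented edge, and the face to the right of that edge is the root face. Following \citet{angsch03}, a triangulation is of \emph{type II} if it has no loops, and of \emph{type III}, or \emph{simple}, if it has no multiple edges either. Fix one of the two types, and let $G_n$ be uniform among the rooted triangulations of that type with $n$ vertices.

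Let $A$ be the adjacency matrix of $G_n$, so that $A_{uv}$ is the number of edges between $u$ and $v$. Denote its eigenvalues by $\lambda_1,\ldots,\lambda_n$, and set
$$
\mu_n:=\E\bigg[\frac1n\sum_{i=1}^n\delta_{\lambda_i}\bigg].
$$
Angel and Schramm proved that $G_n$ converges locally, and the limit is the UIPT of the given type. If we root $G_n$ at a uniform vertex instead, then the limit is the unimodular graph obtained by biasing the UIPT by the inverse of the root degree. Its \emph{expected spectral measure} $\mu$ is the expectation of the spectral measure of the adjacency operator at the root. Local convergence implies that
\begin{equation}\label{eq:weak}
\mu_n\to\mu\quad\text{weakly, as }n\to\infty
\end{equation}
(see \citet{bsv17} and \citet[Section 2]{bordenave17}). Omitting the bias gives a measure with the same null sets as $\mu$.

\paragraph{Background}

An infinite connected graph need not have any continuous spectrum: \citet{grizuk01} found a Cayley graph whose spectral measure is purely atomic. Among planar graphs, most is known under curvature assumptions. \citet{klps06} excluded finitely supported eigenfunctions on tessellations of non-positive curvature, and \citet{nachmias26} recently proved that regular hyperbolic tilings have no square-summable eigenfunctions. The UIPT has a positive density of positively curved vertices, and these results do not apply to it. Other recent work concerns logarithmic regularity of spectral measures \citep{bordenave26} and localisation of eigenfunctions on amenable unimodular graphs \citep{veprev26}. The spectrum of the dual of a random triangulation was studied numerically by \citet{rivin14}.

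For planar percolation, \citet{bsv17} use a small number of disjoint paths, of minimal total length given their endpoints, which together cover a positive fraction of the vertices. Such paths do not seem to be available in the UIPT. Its ball of radius $r$ has volume $r^{4+o(1)}$ \citep{angel03}, yet it is separated from infinity by a cycle of length of order $r$ \citep{krikun03}. As far as we know, it has remained open whether $\mu$ is purely atomic.

\paragraph{The continuous part and the atoms}

The following results hold for both types of triangulations.

\begin{thm}[Continuous part]\label{thm:cont}
The continuous part $\mu_c$ of $\mu$ is non-zero, that is,
$$
\sum_{\lambda\in\R}\mu(\{\lambda\})<1.
$$
Moreover, $\iint\log_+\frac1{|x-y|}\,\mu_c(dx)\,\mu_c(dy)<\infty$.
\end{thm}

An algebraic integer is \emph{totally real} if all its conjugates are real.

\begin{thm}[Atoms]\label{thm:atoms}
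We have $\mu(\{\lambda\})>0$ if and only if $\lambda$ is a totally real algebraic integer.
\end{thm}

Let $\kappa(G_n)$ denote the number of distinct eigenvalues of $A$. Most of the paper is devoted to the next theorem, from which Theorem~\ref{thm:cont} will follow.

\begin{thm}[Distinct eigenvalues]\label{thm:distinct}
For every $\eta>0$ there exists $c>0$ such that
$$
P\big(\kappa(G_n)\geq cn\big)\geq1-\eta,\quad\text{for all large }n.
$$
\end{thm}

\begin{remark}
\emph{a)} A finitely supported eigenfunction has an algebraic eigenvalue. Hence Theorem~\ref{thm:cont} shows that, with positive probability, such eigenfunctions do not span $\ell^2$ of the UIPT.
\emph{b)} The energy bound in Theorem~\ref{thm:cont} and the `only if' part of Theorem~\ref{thm:atoms} come from a general integrality argument of the kind introduced by \citet{luck94}; see also \citet{atv13}. The main new assertion is that $\mu_c\neq0$.
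\emph{c)} We do not determine whether $\mu_c$ is absolutely continuous, nor the spectral type of a single realisation of the UIPT.
\end{remark}

\paragraph{Outline of paper}

In Section~\ref{sec:sites} we find the triangles whose contents are to be resampled, which we call sites. To a set of sites we associate the dimension of the part of the spectrum that is visible from them. In Section~\ref{sec:one} we bound the expected loss in dimension when one site is dropped, in terms of the number of energies at which that site can be excited without the others noticing. In linear control theory these two notions appear as the observable subspace and the invariant zeros of a system (see e.g.\ \citet{tsh01}).

Section~\ref{sec:zeros} bounds the number of such energies. It is here that planarity enters the spectral argument, through a nodal domain count in the tradition of \citet{cdv90} and \citet{holst95}; a related use of planarity is found in \citet{bcg23}. The two estimates are combined in Section~\ref{sec:distinct} to prove Theorem~\ref{thm:distinct}. Theorems~\ref{thm:cont} and~\ref{thm:atoms} are proved in Section~\ref{sec:limit}.

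\section{Sites and their independence}\label{sec:sites}

\subsection{The simple core}

Cut a type II triangulation along all its 2-cycles, and close each hole by identifying its two sides. This decomposes it into simple triangulations, its \emph{components}. The triangulation is recovered from any one component by replacing some of the edges by triangulated 2-gons, each having at least one inner vertex. We call these edges \emph{decorated}. We will use the following four facts.

\begin{enumerate}[\quad(F1)]
\item There are $t_m=\frac{2(4m-11)!}{(m-2)!\,(3m-7)!}$ rooted simple triangulations with $m$ vertices \citep{tutte62}. In particular, $t_{m-1}/t_m=\frac{27}{256}\big(1+O(1/m)\big)$.
\item The root vertex of a uniform rooted simple triangulation with $m$ vertices has degree larger than $D$ with probability at most $Ce^{-cD}$, where $C,c>0$ do not depend on $m$ \citep[Lemma 4.1]{angsch03}.
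\item For type II, the number of vertices in the largest component of $G_n$, divided by $n$, tends to $1/2$ in probability \citep{gaowor99,bfss01}.
\item Let $b_n(R)$ be the number of vertices within distance $R$ of a uniform vertex of $G_n$. Then $\lim_{R\to\infty}\limsup_{n\to\infty}P\big(b_n(R)>R^5\big)=0$.
\end{enumerate}

For type II, let $\Delta$ be a largest component of $G_n$, chosen uniformly in case of ties. Root it at a uniform oriented edge, and forget the original root. For type III, let $\Delta=G_n$. Write $m$ for the number of vertices of $\Delta$, and $b\leq n-m$ for the number of decorated edges.

The probability of a given outcome depends only on $m$ and on the number of components with $m$ vertices. Consequently, given $m$ and the multiset of 2-gons, we have a uniform rooted simple triangulation with $m$ vertices, on whose edges the 2-gons are placed uniformly at random. By (F3), $P(m\geq0.45n)\to1$. In the rest of this section we condition on $m\geq0.45n$ and on the multiset of 2-gons. Note that then $b\leq5m/4$.

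Fact (F4) is for type II a consequence of local convergence and of the almost sure bound $O(R^4\log^7R)$ on the volume of balls in the UIPT \citep[Theorem 1.2]{angel03}. It carries over to type III, since $\Delta$ is a uniform simple triangulation that is a subgraph of $G_n$ and contains a positive fraction of its vertices.

A \emph{disc} of $\Delta$ is the closed side of a 3-cycle that does not contain the root face. Two 3-cycles in a simple plane graph cannot cross, so two discs are either nested or have disjoint interiors. A \emph{filling} is a simple triangulation of a triangle with labelled corners. The next lemma is a quantitative form of the familiar fact that a large triangulation contains many copies of any given filling \citep{ricwor88}.

\begin{lma}\label{lma:count}
Let $\Dc$ be a non-empty set of fillings, closed under rotation, each with $K$ inner vertices, where $1\leq K\leq\log m$. Let $X$ be the number of discs whose content lies in $\Dc$ and which have no decorated inner edge. Then, with $\rho:=\frac{27}{256}\big(1-\frac b{3m}\big)^3\geq\frac1{50}$,
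$$
\E[X]=2m|\Dc|\rho^K\big(1+O(K^2/m)\big)\quad\text{and}\quad\Var(X)\leq\E[X]+O(K^2/m)\E[X]^2.
$$
\end{lma}

\begin{proof}
The number of rooted simple triangulations with $j$ vertices, decorated by the given 2-gons, is proportional to $w_j:=t_j\binom{3j-6}{b}$. By (F1), $w_{j-1}/w_j=\rho(1+O(K/m))$ for $m-2K<j\leq m$. Erasing the content of a counted disc leaves a decorated triangulation with $m-K$ vertices and a marked non-root face. Two distinct counted discs have the same size, and hence disjoint interiors. Therefore
\begin{align*}
\E[X]&=|\Dc|\,(2m-2K-5)\,w_{m-K}/w_m,\\
\E[X(X-1)]&=|\Dc|^2\,(2m-4K-5)(2m-4K-6)\,w_{m-2K}/w_m,
\end{align*}
and the lemma follows.
\end{proof}

\subsection{Definition of sites}

Take an outer triangle $a_1a_2a_3$ and an inner triangle $b_1b_2b_3$, and join $a_i$ to $b_j$ whenever $i\neq j$. The annulus between the triangles has six faces. Given a subset $\sigma$ of these faces, insert a vertex of degree three in each face of $\sigma$, and call the result the \emph{layer} $\sigma$. Let $[\sigma_1,\ldots,\sigma_j]$ denote the filling obtained by nesting layers, where $\sigma_1$ is outermost and each $b_i$ is identified with the $a_i$ of the next layer. The sequence can be read off from the filling, since the inserted vertices are the only inner vertices of degree three.

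With $\sigma^c$ denoting the complement of $\sigma$, define
$$
\Wc_\ell:=\big\{[\sigma_1,\sigma_1^c,\ldots,\sigma_\ell,\sigma_\ell^c]\big\}.
$$
This set consists of $64^\ell$ fillings, each with $12\ell$ inner vertices, and it is closed under rotation. Two more layers will serve to keep different copies apart.

\begin{df}
A \emph{capsule} is a disc without decorated inner edges whose content is of the form $[\sigma,\emptyset,\sigma_1,\sigma_1^c,\ldots,\sigma_\ell,\sigma_\ell^c]$, where $|\sigma|=4$ and $\ell\geq1$. The disc that remains when the first two layers are removed is called a \emph{site} of \emph{length} $\ell$.
\end{df}

Let $N_\ell$ be the number of sites of length $\ell$. Let $\Gamma$ be the simple triangulation obtained from $\Delta$ by erasing the interiors of all sites, so that each site becomes a face of $\Gamma$. Let $\F_0$ be the $\sigma$-algebra generated by $\{N_\ell\}_{\ell\geq1}$ and by $\Gamma$, together with its root, its decorations, and the set of faces that are sites.

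\begin{prop}\label{prop:sites}
\begin{enumerate}[\quad a)]
\item Distinct sites have no vertex in common.
\item Given $\F_0$, the lengths are assigned to the sites uniformly at random. Given also the lengths, the contents are independent, and that of a site of length $\ell$ is uniform on $\Wc_\ell$.
\item With probability tending to one, $N_\ell\geq ne^{-100\ell}$ for all $1\leq\ell\leq\lceil\sqrt{\log_2n}\,\rceil$.
\end{enumerate}
\end{prop}

\begin{proof}
The number of inner vertices of a capsule is $10$ modulo $12$. A disc properly contained in a capsule is either a face, a face with one inserted vertex, or the inside of one of the layers. In each case its number of inner vertices is congruent to one of $0,1,3,4,\ldots,9$. So no capsule contains another, and distinct capsules have disjoint interiors. A site lies in the interior of its capsule, which proves \emph{a)}.

Now refill the sites with arbitrary elements of $\bigcup_{\ell\geq1}\Wc_\ell$, using $N_\ell$ elements of $\Wc_\ell$ for each $\ell$. This preserves $m$ and the 2-gons, and each capsule remains a capsule. Any other capsule would have its interior disjoint from theirs, and would therefore have been present before. Thus the outcomes compatible with the data in $\F_0$ are precisely these refillings. They are equally likely, which proves \emph{b)}.

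For \emph{c)}, apply Lemma~\ref{lma:count} with $K=12\ell+10$. For large $n$ and $\ell$ in the given range, it gives $\E[N_\ell]\geq m\,50^{-22\ell}\geq2ne^{-100\ell}$. By Chebyshev's inequality, $P(N_\ell<\E[N_\ell]/2)=O(n^{-1/2})$, and a union bound completes the proof.
\end{proof}

\section{Dropping a single site}\label{sec:one}

\subsection{Anti-concentration for the response of a filling}

For a filling $F$, let $A_F$ be the adjacency matrix of its inner vertices, and let $B_F$ be the matrix, with three columns, of adjacencies between inner vertices and corners. The \emph{response} of $F$ is
$$
R_F(z):=B_F^T(z-A_F)^{-1}B_F.
$$
It is a symmetric $3\times3$ matrix over the field $\R(z)$ of rational functions. For the filling without inner vertices we set $R_F=0$.

Consider a symmetric $3\times3$ matrix of indeterminates. Its minors, including the empty minor $1$, span a real vector space $\Pc$ of dimension $1+6+6+1=14$. Let $\Pc(z)$ denote their span over $\R(z)$, and set $\theta:=63/64$.

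\begin{lma}\label{lma:generic}
Let $F$ be uniform on $\Wc_\ell$. For every non-zero $q\in\Pc(z)$,
$$
P\big(q(R_F)=0\text{ in }\R(z)\big)\leq\theta^\ell.
$$
\end{lma}

\begin{proof}
We first compute the effect of one layer. For a face $\varphi$ of the annulus, let $o_\varphi,i_\varphi\in\{0,1\}^3$ indicate its vertices on the outer and the inner triangle. Let $U$ be the $3\times3$ matrix with zeros on the diagonal and ones elsewhere. If a filling consists of the layer $\sigma$ around a filling with response $R$, then elimination of the inner vertices shows that its response is
$$
\Phi_\sigma(R):=\frac1z\sum_{\varphi\in\sigma}o_\varphi o_\varphi^T+\Lambda^T(T-R)^{-1}\Lambda,
$$
where
$$
\Lambda:=U+\frac1z\sum_{\varphi\in\sigma}i_\varphi o_\varphi^T\quad\text{and}\quad T:=z-U-\frac1z\sum_{\varphi\in\sigma}i_\varphi i_\varphi^T.
$$
Since $\det U=2$, the matrix $\Lambda$ is invertible over $\R(z)$, and $\Phi_\sigma$ is a birational map of the space of symmetric matrices. The minors of $\Phi_\sigma(R)$ are linear combinations of minors of $(T-R)^{-1}$. By Jacobi's formula, each of the latter is, up to sign, a minor of $T-R$ divided by $\det(T-R)$. Hence
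\begin{equation}\label{eq:transfer}
q\in\Pc(z)\setminus\{0\}\quad\Rightarrow\quad\det(T-R)\,q(\Phi_\sigma(R))\in\Pc(z)\setminus\{0\}.
\end{equation}

We now use induction on $\ell$, the case $\ell=0$ being trivial. Let $\sigma$ be the first layer of $F$. As $z\to\infty$,
$$
zR_F(z)\to B_F^TB_F=N(\sigma):=U^2+\sum_{\varphi\in\sigma}o_\varphi o_\varphi^T.
$$
Expand $q(N/z)$ in a basis of minors of $N$, and let $z^e$ be the highest order of growth among the coefficients. Then $z^{-e}q(N/z)$ converges coefficientwise to some non-zero $\bar q\in\Pc$, and $z^{-e}q(R_F)\to\bar q(N(\sigma))$.

The six vectors $o_\varphi$ are the unit vectors and their pairwise sums, so the matrices $o_\varphi o_\varphi^T$ form a basis of the symmetric matrices. The polynomial $\bar q\big(U^2+\sum_\varphi x_\varphi o_\varphi o_\varphi^T\big)$ is therefore non-zero. It is affine in each variable $x_\varphi$, because $o_\varphi o_\varphi^T$ has rank one, so it cannot vanish on all of $\{0,1\}^6$. Thus, for at least one of the $64$ values of $\sigma$ we have $q(R_F)\neq0$, whatever the remaining layers are.

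For any other value of $\sigma$, write $R_F=\Phi_\sigma(\Phi_{\sigma^c}(R_{F'}))$, where $F'$ is uniform on $\Wc_{\ell-1}$. By two applications of~\eqref{eq:transfer}, $q(R_F)=0$ implies $q'(R_{F'})=0$ for a non-zero $q'\in\Pc(z)$ that depends only on $q$ and $\sigma$. This has probability at most $\theta^{\ell-1}$.
\end{proof}

We need a similar bound with $z$ replaced by a real number. It may fail at particular points, but the next lemma shows that these contribute little in total.

\begin{lma}\label{lma:incidence}
Let $Z\subset\R$ be finite, and let a non-zero $q_\lambda\in\Pc$ be given for each $\lambda\in Z$. Say that $F$ \emph{hits} $\lambda$ if $\lambda$ is not an eigenvalue of $A_F$ and $q_\lambda(R_F(\lambda))=0$. If $F$ is uniform on $\Wc_\ell$ and $K=12\ell$, then
$$
\sum_{\lambda\in Z}P(F\text{ hits }\lambda)\leq2\theta^\ell|Z|+42K\theta^{-13\ell}.
$$
\end{lma}

\begin{proof}
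Let $v_F(z)$ be the vector of the $14$ basic minors of $R_F(z)$, multiplied by $\det(z-A_F)^3$. Its entries are polynomials of degree at most $3K$. For independent copies $F_1,\ldots,F_{14}$ of $F$, the polynomial $\Psi:=\det(v_{F_1},\ldots,v_{F_{14}})$ has degree at most $42K$.

By Lemma~\ref{lma:generic}, $v_F$ lies in a given proper subspace of $\R(z)^{14}$ with probability at most $\theta^\ell$. Set $\pi_\lambda:=P(F\text{ hits }\lambda)$, and reveal the $F_i$ one at a time. With probability at least $(\pi_\lambda-\theta^\ell)_+^{14}$, they all hit $\lambda$ and the vectors $v_{F_i}$ are linearly independent over $\R(z)$. On this event $\Psi$ is a non-zero polynomial. It vanishes at $\lambda$, since the real vectors $v_{F_i}(\lambda)$ all lie in the hyperplane defined by $q_\lambda$. Counting roots, we obtain
$$
\sum_{\lambda\in Z}(\pi_\lambda-\theta^\ell)_+^{14}\leq42K.
$$
It remains to note that $x\leq\theta^\ell+\theta^{-13\ell}x_+^{14}$ for every real $x$.
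\end{proof}

\subsection{The dimension observed from a set of sites}

For a set $S$ of sites, let $V(S)$ be the set of all their vertices and $\partial S$ the set of their corners. Let $d(S)$ be the dimension of the smallest $A$-invariant subspace that contains all functions supported on $V(S)$. Its orthogonal complement is the direct sum of the spaces
$$
E_\lambda(S):=\{f:Af=\lambda f,\ f=0\text{ on }V(S)\},
$$
so $d(S)=n-\sum_\lambda\dim E_\lambda(S)$. It follows that $d(S)$ is increasing in $S$, and that it does not change if the content of a site in $S$ is replaced by another of the same length.

For a set $I$ of sites, let $A^I$ be the adjacency matrix of the graph obtained from $G_n$ by deleting the inner vertices of the sites in $I$. Given a site $s\notin S$, consider the real functions $f$ on the graph of $A^s$ for which
\begin{equation}\label{eq:exterior}
f=0\text{ on }V(S)\quad\text{and}\quad(\lambda-A^s)f=0\text{ off }\partial s.
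\end{equation}
The \emph{boundary data} of $f$ at $s$ is the pair $(u,w)\in\R^3\times\R^3$ formed by the restrictions of $f$ and of $(\lambda-A^s)f$ to $\partial s$. Let $\Cc_\lambda$ be the space of boundary data of solutions to~\eqref{eq:exterior}, and define
$$
Z(s,S):=\big\{\lambda\in\R:\Cc_\lambda\neq\{0\}\big\}.
$$
Neither $\Cc_\lambda$ nor $Z(s,S)$ depends on the content of $s$.

\begin{prop}\label{prop:one}
Let $s\notin S$ be a site of length $\ell$.
\begin{enumerate}[\quad a)]
\item If the content of $s$ is uniform on $\Wc_\ell$, and the rest of the graph is fixed, then
$$
\E\big[d(S\cup\{s\})-d(S)\big]\leq6\theta^\ell|Z(s,S)|+1560\,e^\ell.
$$
\item $d(\{s\})\leq3\kappa(G_n)+12\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $A^s$ is symmetric, $u\cdot w'=u'\cdot w$ for all $(u,w),(u',w')\in\Cc_\lambda$. Let $\lambda\in Z(s,S)$, and let $X$ and $Y$ be $3\times j$ matrices such that the columns of $\binom XY$ form a basis of $\Cc_\lambda$. Then $X^TY$ is symmetric, and
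$$
(Y-iX)^*(Y-iX)=X^TX+Y^TY
$$
is positive definite. Hence $j\leq3$, and some $j\times j$ minor of $Y-RX$ is non-zero when $R$ is $i$ times the identity. As a function of the symmetric matrix $R$, this minor is a non-zero element $q_\lambda$ of $\Pc$, by the Cauchy--Binet formula. It vanishes at every $R$ such that $w=Ru$ for some non-zero $(u,w)\in\Cc_\lambda$.

Let $F$ be the content of $s$. Each $f\in E_\lambda(S)$ restricts to a solution of~\eqref{eq:exterior}, with boundary data $(u,w)\in\Cc_\lambda$. Its restriction $g$ to the inner vertices of $s$ satisfies
\begin{equation}\label{eq:interior}
(\lambda-A_F)g=B_Fu\quad\text{and}\quad w=B_F^Tg.
\end{equation}
Let $j_\lambda\leq3$ be the rank of the map $f\mapsto(u,w)$ on $E_\lambda(S)$. If $(u,w)=0$, then $g\in\ker(\lambda-A_F)$, and if in addition $g=0$, then $f\in E_\lambda(S\cup\{s\})$. Summing over $\lambda$ gives, with $K=12\ell$,
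$$
d(S\cup\{s\})-d(S)\leq K+\sum_\lambda j_\lambda.
$$
Part \emph{b)} is the case $S=\emptyset$.

For \emph{a)} we may assume that $Z(s,S)$ is finite. The eigenvalues of $A_F$ contribute at most $3K$ to the sum. For any other $\lambda$, \eqref{eq:interior} gives $w=R_F(\lambda)u$, so $j_\lambda>0$ only if $\lambda\in Z(s,S)$ and $F$ hits $\lambda$. By Lemma~\ref{lma:incidence}, the expectation is at most $6\theta^\ell|Z(s,S)|+130K\theta^{-13\ell}$. Finally, $\ell\theta^{-13\ell}\leq e^\ell$.
\end{proof}

\section{Counting the energies at which a site is hidden}\label{sec:zeros}

For Proposition~\ref{prop:one} to be useful, $|Z(s,S)|$ should on average not be much larger than $d(S)/|S|$. In this section we prove a deterministic bound of this kind. Sites are here regarded as faces of $\Gamma$, and thus as vertices of its dual.

\begin{df}
Let $O\neq\emptyset$ and $Q$ be disjoint sets of sites. We say that $Q$ is \emph{linked} to $O$ if one can choose, for each $s\in Q$, a walk in the dual of $\Gamma$ from $s$ to $O$, in such a way that no edge is used by more than two of the walks.
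\end{df}

For $D\geq2$, call a vertex \emph{heavy} if its degree in $\Gamma$ exceeds $D$, and \emph{light} otherwise. Let $h_D$ be the sum of the degrees of the heavy vertices, and set $p=p(D):=93\big(1+2\lceil\log_2D\rceil\big)$.

\begin{prop}\label{prop:zeros}
Assume that $Q$ is linked to $O$. There is a set $Q'\subset Q$, determined by $\Gamma$, $O$, $Q$ and $D$, such that $|Q\setminus Q'|\leq2p4^ph_D$, and such that for every enumeration $s_1,s_2,\ldots$ of $Q'$,
$$
\sum_i\big|Z(s_i,O\cup\{s_1,\ldots,s_{i-1}\})\big|\;\leq\;8\cdot256^p\,d(O\cup Q').
$$
\end{prop}

It will be important that the constants grow only polynomially in $D$.

\subsection{Nodal domains}

Call a symmetric matrix $M$, indexed by the vertices of $\Gamma$, \emph{elliptic} if it is positive definite, $M_{uv}<0$ for adjacent $u$ and $v$, and $M_{uv}=0$ for all other $u\neq v$. Given a function $f$ on the vertices, a face is a \emph{zero face} if $f$ vanishes at its three corners.

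We will use the embedding theorem of \citet{tutte63}, in the form proved by \citet{floater03}. Place the corners of one face of a simple triangulation at the corners of a triangle in the plane, and suppose that every other vertex is a convex combination, with positive weights, of its neighbours. Then each of the other faces is drawn as a non-degenerate triangle.

\begin{lma}\label{lma:tutte}
Let $M$ be elliptic and $f\neq0$. If $Mf$ is supported on the corners of a face $s$, then no face other than $s$ is a zero face.
\end{lma}

\begin{proof}
Let $g_1,g_2,g_3$ be the solutions of $Mg=0$ off $\partial s$ whose restrictions to $\partial s$ are the three unit vectors. They are non-negative, and $g:=g_1+g_2+g_3$ is positive, by the maximum principle. Set $\psi:=(g_1,g_2,g_3)/g$, which takes its values in the plane $x_1+x_2+x_3=1$. For $v\notin\partial s$, the point $\psi(v)$ is a convex combination of the points $\psi(u)$, $u\sim v$, with the positive weights $-M_{vu}g(u)/(M_{vv}g(v))$. By Tutte's theorem, the values of $\psi$ at the corners of any other face are linearly independent in $\R^3$. So no non-trivial combination of $g_1,g_2,g_3$ vanishes there, and $f$ is such a combination.
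\end{proof}

With several sources there may be zero faces, but their union has a short boundary.

\begin{lma}\label{lma:nodal}
Let $M$ be elliptic and $f\neq0$. If $Mf$ is supported on the corners of $j$ faces, then at most $90j$ edges separate a zero face from a non-zero face.
\end{lma}

\begin{proof}
A \emph{domain} is a component of the subgraph induced by $\{f>0\}$ or by $\{f<0\}$. If $Mf$ vanished on a domain, then the restriction $f'$ of $f$ to that domain, extended by zero, would satisfy $\langle f',Mf'\rangle\leq0$, which is impossible. A face meets at most one domain of each sign, so there are at most $2j$ domains.

Group the zero faces into classes, two faces being in the same class if they can be joined by a chain of zero faces sharing edges. For a class $Y$, let $\partial Y$ be the set of endpoints of the edges that separate $Y$ from the other faces. These edges form a non-empty subgraph of a simple graph in which all degrees are even, so $|\partial Y|\geq3$. Set $X:=\bigcup_Y\partial Y$ and $y:=\sum_Y|\partial Y|$. There are at most $y/3$ classes.

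Each $x\in X$ has $f(x)=0$ and a neighbour at which $f\neq0$. If $(Mf)(x)=0$, which holds with at most $3j$ exceptions, then $x$ has neighbours of both signs.

Form a bipartite graph by joining each $x\in X$ to the domains in which it has a neighbour, and to the classes $Y$ with $x\in\partial Y$. This graph is planar. Indeed, delete the edges of $\Gamma$ at both ends of which $f$ vanishes. Put a new vertex in each zero face, and join it to the corners of that face and to the new vertices in the adjacent zero faces. Our graph is a minor of the resulting plane graph. A simple bipartite planar graph has at most twice as many edges as vertices, so
$$
2(|X|-3j)+y\;\leq\;2\big(|X|+2j+y/3\big).
$$
Hence $|X|\leq y\leq30j$. The edges to be counted have both endpoints in $X$, so there are at most $3|X|$ of them.
\end{proof}

\subsection{Free sets of sites}

Call $I\subset Q$ \emph{free} if, for every elliptic $M$, the only function $f$ such that $f=0$ on $\partial O$ and $Mf$ is supported on $\partial I$ is $f=0$.

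\begin{lma}\label{lma:free}
Let $s_1,s_2,\ldots$ be distinct elements of $Q$, and set $Z_i:=Z(s_i,O\cup\{s_1,\ldots,s_{i-1}\})$. If $I\subset\{s_1,s_2,\ldots\}$ is free, then $\sum_{i:s_i\in I}|Z_i|\leq d(O\cup I)$.
\end{lma}

\begin{proof}
For $s_i\in I$ and $\lambda\in Z_i$, choose a solution of the corresponding problem~\eqref{eq:exterior} with non-zero boundary data, and let $f_{i,\lambda}$ be its restriction to the graph of $A^I$. It has the following properties.
\begin{enumerate}[\quad(i)]
\item $f_{i,\lambda}$ vanishes on $V(O)$, and $(\lambda-A^I)f_{i,\lambda}$ is supported on $\partial I$.
\item The pair $\big(f_{i,\lambda},(\lambda-A^I)f_{i,\lambda}\big)$ is not identically zero on $\partial s_i$, but it is zero on $\partial s_j$ for every $s_j\in I$ with $j<i$.
\end{enumerate}

Let $\Kc$ be the smallest $A^I$-invariant subspace that contains all functions supported on $V(O)\cup\partial I$. Extension by zero identifies $\Kc^\perp$ with $\bigoplus_\lambda E_\lambda(O\cup I)$, so $\dim\Kc\leq d(O\cup I)$. The orthogonal projection onto $\Kc$ commutes with $A^I$. It changes neither the values of $f_{i,\lambda}$ on $V(O)\cup\partial I$ nor the function $(\lambda-A^I)f_{i,\lambda}$. We may therefore assume that $f_{i,\lambda}\in\Kc$, and it suffices to show that these functions are linearly independent.

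Suppose that a finite sum $\sum c_{i,\lambda}f_{i,\lambda}$ is zero, and set $g_z:=\sum c_{i,\lambda}f_{i,\lambda}/(z-\lambda)$. Then $g_z$ vanishes on $V(O)$, and
$$
(z-A^I)g_z=\sum\frac{c_{i,\lambda}}{z-\lambda}\,(\lambda-A^I)f_{i,\lambda}
$$
is supported on $\partial I$. For large real $z$, let $M$ be the Schur complement of $z-A^I$ on the vertices of $\Gamma$. Each component of the set of eliminated vertices is attached to a single edge or a single face of $\Gamma$, and the inverse of the eliminated block has non-negative entries. Hence $M$ is elliptic.

The matrix $M$ maps the restriction of $g_z$ to $\Gamma$ to the restriction of $(z-A^I)g_z$. Since $I$ is free, both restrictions are zero. Thus $(z-A^I)g_z=0$, and so $g_z=0$, for all large $z$. Taking residues gives $\sum_ic_{i,\lambda}f_{i,\lambda}=0$ for each $\lambda$, and by (ii) all the coefficients vanish.
\end{proof}

It remains to show that a sparse random subset of $Q$ is mostly free. For this we use the bound on the number of important cuts, which goes back to \citet{marx06} and \citet{cll09}. It appears as Theorem 8.11 in \citet{cygan15}, of which the following is a reformulation.

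\begin{lma}[Important cuts]\label{lma:cuts}
Let $x$ be a vertex and $O$ a set of vertices of a finite graph. Among the connected sets of vertices that contain $x$, avoid $O$ and have at most $t$ outgoing edges, at most $4^t$ are maximal under inclusion.
\end{lma}

\begin{proof}[{\bf Proof of Proposition \ref{prop:zeros}}]
\emph{An auxiliary graph}. Start with the dual of $\Gamma$. For each light vertex, add a rooted binary tree of depth at most $\lceil\log_2D\rceil$ whose leaves, from left to right, are the faces around that vertex in cyclic order. Call the resulting graph $H$. A \emph{$t$-set} is a connected set of vertices of $H$ that avoids $O$ and has at most $t$ outgoing edges. Since $Q$ is linked to $O$, a $t$-set contains at most $2t$ elements of $Q$.

For a set $\Omega$ of faces, let $\beta(\Omega)$ be the number of edges of $\Gamma$ that separate it from the other faces. Let $\hat\Omega$ consist of $\Omega$ and of all tree nodes that have a leaf in $\Omega$ below them. A node of $\hat\Omega$ has at most one child outside $\hat\Omega$. If it has one, then it lies above two consecutive leaves of which exactly one is in $\Omega$. These leaves share an edge counted by $\beta(\Omega)$, and each such edge arises from at most $\lceil\log_2D\rceil$ nodes at each of its two endpoints. Hence
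\begin{equation}\label{eq:hat}
\hat\Omega\text{ has at most }\big(1+2\lceil\log_2D\rceil\big)\beta(\Omega)\text{ outgoing edges in }H.
\end{equation}

\emph{The choice of $Q'$}. Call $s\in Q$ \emph{exposed} if some $p$-set contains both $s$ and a face with a heavy corner. There are at most $h_D$ such faces, so by Lemma~\ref{lma:cuts} at most $2p4^ph_D$ sites are exposed. Let $Q'$ consist of the others.

Let $I$ contain each element of $Q'$ independently with probability $\epsilon:=256^{-p}/4$. Call $s\in I$ \emph{crowded} if, for some $j\geq2$, there is a $pj$-set that contains $s$ and $j-1$ other elements of $I$. At most $4^{pj}$ maximal $pj$-sets contain $s$, and each of them contains at most $2^{2pj}$ subsets of $Q$. Given that $s\in I$, the probability that $s$ is crowded is therefore at most
$$
\sum_{j\geq2}16^{pj}\epsilon^{j-1}\leq\frac12.
$$
Let $I'$ be the set of elements of $I$ that are not crowded, so that $P(s\in I')\geq\epsilon/2$ for each $s\in Q'$. We show below that $I'$ is always free. Applying Lemma~\ref{lma:free} to $I'$ and taking expectations then gives $\frac\epsilon2\sum_i|Z_i|\leq d(O\cup Q')$, as required.

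\emph{The set $I'$ is free}. Suppose that $M$ is elliptic, that $f\neq0$ vanishes on $\partial O$, and that $Mf$ is supported on $\partial I'$. Let $J\neq\emptyset$ be the set of sites in $I'$ with a corner at which $Mf\neq0$. Let $\Omega$ consist of $J$ and of all non-zero faces. Then $\Omega$ avoids $O$, and $\beta(\Omega)\leq93|J|$ by Lemma~\ref{lma:nodal}.

Split $\Omega$ into components, where two faces count as adjacent if they share an edge or a light vertex. Both $\beta$ and the number of elements of $J$ are additive over components. So some component $\Omega'$ contains exactly $j\geq1$ elements of $J$ and has $\beta(\Omega')\leq93j$. By~\eqref{eq:hat}, $\hat\Omega'$ is a $pj$-set. No element of $I'$ is crowded, so $j=1$. Let $s$ be the element of $J$ in $\Omega'$. Since $s$ is not exposed, all corners of faces in $\Omega'$ are light.

Let $f'$ be equal to $f$ at these corners, and zero elsewhere. Every face of $\Omega$ that contains one of these corners belongs to $\Omega'$. It follows that $Mf'$ equals $Mf$ at these corners and vanishes at all other vertices, and thus that $Mf'$ is non-zero and supported on $\partial s$. But the faces in $O$ are zero faces for $f'$, which contradicts Lemma~\ref{lma:tutte}.
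\end{proof}

\section{The number of distinct eigenvalues}\label{sec:distinct}

We will construct nested sets of sites, the smallest of which has a single element. The largest will be sparse but of positive density, which makes it easy to bound its observed dimension from below. The later a site is dropped, the longer it will be.

Set $\ell(r):=\lceil\sqrt r\,\rceil$. Let $\Ec\in\F_0$ be the event that $m\geq0.45n$ and that the bounds in part \emph{c)} of Proposition~\ref{prop:sites} hold, so that $P(\Ec)\to1$. On $\Ec$, let $2^k$ be the largest power of two that does not exceed the number of sites. Then
\begin{equation}\label{eq:k}
e^{-100}n/2\leq2^k\leq n.
\end{equation}
Fix a large integer $r_0$, and assume that $n$ is so large that $k>r_0$. We will say that an event is \emph{likely} if the lower limit of its probability, as $n\to\infty$, tends to one as $r_0\to\infty$.

\subsection{Selection of sites}

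Choose by a fixed rule a spanning tree of the dual of $\Gamma$, and a tour that traverses each of its edges twice. Number the sites in the order of their first visits, and keep the first $2^k$. For $r_0\leq r\leq k$, divide these into \emph{$r$-blocks} of $2^r$ consecutive sites. In each $r$-block $J$, choose a site $s(J)$ uniformly among those of length $\ell(r)$, if there are any.

We define $S_k\subset S_{k-1}\subset\ldots\subset S_{r_0}$ so that $S_r$ has at most one element in each $r$-block. Let $S_k$ consist of the site chosen in the $k$-block. (If there is none, then all the sets are empty.) Suppose that $S_{r+1}$ has been defined. For each $t\in S_{r+1}$, consider the $(r+1)$-block that contains $t$, and let $J$ be the half of it that does not contain $t$. Let $Q_r$ be the set of sites $s(J)$ obtained in this way.

The part of the tour between the first visits to $s(J)$ and to $t$ connects these two sites, and different $(r+1)$-blocks use disjoint parts of the tour. So $Q_r$ is linked to $S_{r+1}$. Let $Q_r'$ be the set given by Proposition~\ref{prop:zeros} for $O=S_{r+1}$, $Q=Q_r$ and $D=r^2$, and set
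$$
S_r:=S_{r+1}\cup Q_r'.
$$
For this choice of $D$ we have $256^p\leq r^{C_0}$, where $C_0$ is an absolute constant. Note that the construction uses only $\Gamma$, the positions and lengths of the sites, and independent randomness. It does not use their contents.

\begin{lma}\label{lma:start}
Let $L:=\lfloor2^{r_0/10}\rfloor$. It is likely that $\Ec$ occurs and $d(S_{r_0})\geq\frac3{10}L\,2^{k-r_0}$.
\end{lma}

\begin{proof}
We first show that few sites are lost in the construction.

\begin{claim}
It is likely that $|Q'_{r_0}|\geq\frac4{10}2^{k-r_0}$.
\end{claim}

Set $\xi_k:=1-|S_k|$, and $\xi_r:=2|S_{r+1}|-|S_r|$ for $r<k$. (Set $\xi_r:=0$ for $r>k$, and off $\Ec$.) Then, on $\Ec$,
$$
2^{r_0}|S_{r_0}|=2^k-\sum_{r\geq r_0}2^r\xi_r.
$$
Here $\xi_r$ is at most $|Q_r\setminus Q_r'|$ plus the number of $r$-blocks without a site of length $\ell(r)$. By Proposition~\ref{prop:sites}, on $\Ec$ a given $r$-block lacks such a site with conditional probability at most $\exp(-2^re^{-100\ell(r)})$. Degrees in $\Gamma$ are bounded by those in $\Delta$, and the root vertex of $\Delta$ is chosen proportionally to its degree, so (F2) gives $\E[h_D]\leq6Cne^{-cD}$. Thus, if $r_0$ is large, then for all $r\geq r_0$
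$$
\E[\xi_r]\;\leq\;n\exp\big(-2^re^{-100\ell(r)}\big)+6Cn\,r^{C_0}e^{-cr^2}\;\leq\;n4^{-r}.
$$
By Markov's inequality and~\eqref{eq:k}, it is likely that $|S_{r_0}|\geq\frac9{10}2^{k-r_0}$. The claim follows, since $|S_{r_0+1}|\leq\frac122^{k-r_0}$.

Next, fix a corner $x_s$ of each site $s$, in a way determined by $\Gamma$. Call an $r_0$-block $J$ \emph{bad} if $s(J)$ exists and $x_{s(J)}$ is within distance $2L$ in $\Gamma$ of $x_{s(J')}$, for some other $r_0$-block $J'$.

\begin{claim}
It is likely that at most $\frac1{10}2^{k-r_0}$ blocks are bad.
\end{claim}

Given $\F_0$, the law of the lengths is invariant under permutations of the sites. Hence $s(J)$ equals a given site with probability at most $2^{-r_0}$, and $(s(J),s(J'))$ equals a given pair with probability at most $4^{-r_0}$. Let $W$ be the number of vertices of $\Gamma$ whose ball of radius $2L$ has more than $(2L)^5$ vertices. The conditional expectation of the number of bad blocks is at most
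$$
2^{-r_0}W+2^k(2L)^54^{-r_0}\;\leq\;2^{k-r_0}\big(2^{-k}W+32\cdot2^{-r_0/2}\big).
$$
Since $\Gamma$ is a subgraph of $G_n$, (F4) shows that $\limsup_n\E[W]/n\to0$ as $r_0\to\infty$. The claim follows from Markov's inequality and~\eqref{eq:k}.

By the two claims, it is likely that $S_{r_0}$ contains at least $\frac3{10}2^{k-r_0}$ sites whose corners $x_s$ are at mutual distance larger than $2L$ in $\Gamma$. The distances in $G_n$ are the same, since a 2-gon or the interior of a site offers no shortcut. For these sites, consider the vectors $A^i\delta_{x_s}$ with $0\leq i<L$. The support of $A^i\delta_{x_s}$ reaches distance exactly $i$ from $x_s$, and the supports for different sites are disjoint. The vectors are therefore linearly independent, which proves the lemma.
\end{proof}

\subsection{From many sites to one}

\begin{proof}[{\bf Proof of Theorem \ref{thm:distinct}}]
Let $\F_1$ be generated by $\F_0$, the lengths, the choices $s(J)$, and the contents of the sites outside $S_{r_0}$. By Proposition~\ref{prop:sites}, given $\F_1$, the contents of the sites in $S_{r_0}$ are independent and uniform. The number $d_*:=d(S_{r_0})$ does not depend on these contents, so it is $\F_1$-measurable.

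Let $r_0\leq r<k$, enumerate $Q_r'$ as $s_1,s_2,\ldots$ in the order of the tour, and set $O_i:=S_{r+1}\cup\{s_1,\ldots,s_{i-1}\}$. Then
$$
d(S_r)-d(S_{r+1})=\sum_i\big(d(O_i\cup\{s_i\})-d(O_i)\big).
$$
Apply part \emph{a)} of Proposition~\ref{prop:one} to each term, conditioning on everything but the content of $s_i$. Proposition~\ref{prop:zeros} and the bound $d(S_r)\leq d_*$ then give
\begin{align*}
\E\big[d(S_r)-d(S_{r+1})\,\big|\,\F_1\big]
&\leq6\theta^{\ell(r)}\E\Big[\sum_i|Z(s_i,O_i)|\,\Big|\,\F_1\Big]+1560\,e^{\ell(r)}|Q_r'|\\
&\leq48\,r^{C_0}\theta^{\sqrt r}\,d_*+1560\,e^{\ell(r)}2^{k-r}.
\end{align*}
We sum over $r$. On the event in Lemma~\ref{lma:start}, this yields $\E[d_*-d(S_k)\,|\,\F_1]\leq\delta(r_0)\,d_*$, where
$$
\delta(r_0):=48\sum_{r\geq r_0}r^{C_0}\theta^{\sqrt r}+\frac{5200}{L}\sum_{r\geq r_0}e^{\ell(r)}2^{r_0-r}.
$$
The first series converges, and the second term is $O\big(e^{\sqrt{r_0}}2^{-r_0/10}\big)$. Hence $\delta(r_0)\to0$ as $r_0\to\infty$. By Markov's inequality, it is likely that
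$$
d(S_k)\;\geq\;\frac{d_*}2\;\geq\;\frac3{20}L\,2^{k-r_0}.
$$
On this event $S_k$ consists of one site, of length $\ell(k)=O(\sqrt{\log n})$. Part \emph{b)} of Proposition~\ref{prop:one} and~\eqref{eq:k} give
$$
\kappa(G_n)\;\geq\;\frac1{40}e^{-100}L\,2^{-r_0}\,n-4\ell(k).
$$
Given $\eta$, it only remains to choose $r_0$ large enough.
\end{proof}

\section{The limiting measure}\label{sec:limit}

\subsection{Convergence of atoms and the continuous part}

The next lemma is a version of L\"uck's approximation theorem \citep{luck94,atv13}. We include the short proof, since our graphs have unbounded degrees.

\begin{lma}\label{lma:luck}
For every $\alpha\in\R$ we have $\mu_n(\{\alpha\})\to\mu(\{\alpha\})$, and the limit is zero unless $\alpha$ is a totally real algebraic integer. Moreover,
\begin{equation}\label{eq:energy}
\iint_{x\neq y}\log_+\frac1{|x-y|}\,\mu(dx)\,\mu(dy)\leq12.
\end{equation}
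\end{lma}

\begin{proof}
The measure $\mu_n$ is the empirical eigenvalue distribution of a symmetric integer matrix, namely the adjacency matrix of the disjoint union of all possible values of $G_n$. Each edge contributes a matrix of trace norm two, so $\int|x|\,d\mu_n\leq6$. The product of the differences over all ordered pairs of unequal eigenvalues, counted with multiplicity, is a non-zero algebraic integer that is fixed under conjugation. Its absolute value is therefore at least one. Since $\log_+|x-y|\leq|x|+|y|$, this proves~\eqref{eq:energy} with $\mu_n$ in place of $\mu$. The bound for $\mu$ follows from~\eqref{eq:weak} and lower semicontinuity.

Set $a:=\mu(\{\alpha\})$. By~\eqref{eq:weak}, $\limsup_n\mu_n(\{\alpha\})\leq a$, so we may assume that $a>0$. For $J=(\alpha-\epsilon,\alpha+\epsilon)$ with $\epsilon<1/2$, the bound just proved gives
$$
\mu_n(J)^2-\mu_n(J)\max_{\lambda\in J}\mu_n(\{\lambda\})\leq\frac{12}{\log(1/(2\epsilon))}.
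$$
As $\liminf_n\mu_n(J)\geq a$ and $\epsilon$ is arbitrary, there are eigenvalues $\alpha_n\to\alpha$ such that $\liminf_n\mu_n(\{\alpha_n\})\geq a$. The conjugates of $\alpha_n$ are eigenvalues of the same multiplicity. For large $n$ there are thus at most $2/a$ of them, and each is real and at most $12/a$ in absolute value. Only finitely many algebraic integers have these properties, so $\alpha_n=\alpha$ for all large $n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:cont}}]
By Theorem~\ref{thm:distinct}, there exists $c>0$ such that $\E[\kappa(G_n)]\geq cn$ for all large $n$. If $Z\subset\R$ is finite, then at least $\kappa(G_n)-|Z|$ eigenvalues of $G_n$ lie outside $Z$. So $\mu_n(Z)\leq1-c+|Z|/n$, and $\mu(Z)\leq1-c$ by Lemma~\ref{lma:luck}. Since $Z$ is arbitrary, $\mu_c$ has mass at least $c$. The second statement follows from~\eqref{eq:energy}, since $\mu_c\otimes\mu_c$ gives no mass to the diagonal.
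\end{proof}

\subsection{The set of atoms}

\begin{proof}[{\bf Proof of Theorem \ref{thm:atoms}}]
One implication is contained in Lemma~\ref{lma:luck}. For the other, let $\lambda$ be a totally real algebraic integer. \citet{salez15} proved that every such number is an eigenvalue of a finite tree. Let $g$ be a corresponding eigenvector. We may assume that the tree has at least two edges. Indeed, we can join two copies of it through a new vertex, adjacent to the same vertex in each copy, and take the eigenvector $(g,0,-g)$.

Draw the tree in the plane. On each side of each edge, add a vertex adjacent to the two endpoints of that edge, and join the new vertices by a cycle in the order in which they appear around the tree. This gives a simple triangulation of a polygon, with at least four sides, whose inner vertices induce the tree. Remove two disjoint edges from the boundary cycle, and let $\gamma$ and $\gamma'$ be the two paths that remain.

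Take four copies of the triangulated polygon. Glue the first to the second and the third to the fourth along $\gamma$, and glue the second to the third and the fourth to the first along $\gamma'$. We obtain a cylinder bounded by two 4-cycles. Closing each end with a new vertex of degree four gives a simple triangulation of the sphere.

Let $f$ be $(-1)^ig$ on the $i$th copy of the tree, and zero elsewhere. At each glued vertex the contributions of the two adjacent copies cancel, so $f$ is an eigenvector with eigenvalue $\lambda$. It vanishes at the three corners of any face incident to one of the last two vertices. Removing such a face leaves a filling $F$.

Every disc of $\Delta$ whose content is a rotation of $F$, and which has no decorated inner edge, carries an eigenvector of $G_n$ with eigenvalue $\lambda$ that is supported on its inner vertices. Distinct such discs have disjoint interiors. By Lemma~\ref{lma:count}, their expected number is at least a positive constant times $n$. Hence $\mu(\{\lambda\})=\lim_n\mu_n(\{\lambda\})>0$.
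\end{proof}

\end{document}
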